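\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,paralist,times}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\eo}{1+O(\eps)}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abc}[3]{\ensuremath{\textup{#1}|\,#2\,|#3}}

\title{Approximating the Optimal Competitive Ratio in Online Scheduling:\\
A Short Proof by Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"unther, Maurer, Megow and Wiese showed that, for many scheduling problems
with release dates, one can compute the optimal competitive ratio to any
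accuracy, together with an online algorithm that nearly attains it. We give a
short, self-contained proof of all their schemes: for identical, related and
unrelated machines, for deterministic and randomized algorithms, and for
weighted completion times, monomial costs and the makespan. The new step is to
discount the past geometrically. Competitiveness then becomes a single
inequality about the last constantly many time intervals, and the best way to
maintain this inequality is found by solving a finite game. The argument does
not split the instance into parts or classify jobs by relevance, and it treats
preemptive and non-preemptive scheduling together.
\end{abstract}

\noindent\textbf{Keywords}: online scheduling, competitive analysis, release
dates, discounting, finite games

\section{Introduction}

Competitive analysis compares an online algorithm with an optimal solution
that knows the future. The best ratio that can be guaranteed is seldom known,
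and upper and lower bounds on it are usually constructed by hand. G\"unther,
Maurer, Megow and Wiese~\cite{GMMW} proved that for scheduling jobs that arrive
over time, a finite computation closes the gap between these bounds up to any
factor $1+\eps$.

The main obstacle is memory. An online algorithm may consult its entire
history, and its ratio compares two sums over that history. The proof
in~\cite{GMMW} overcomes this by a structural analysis of which past jobs still
matter. We show that an averaging argument can replace this analysis.

\subsection{Problem Definition and Previous Results}

{\bf Competitive analysis.} The \emph{competitive ratio} of an online
algorithm~$\alg$ is $\rho_\alg=\sup_\I \E[\alg(\I)]/\opt(\I)$, where $\opt(\I)$
is the optimal offline cost of the instance~$\I$. A randomized algorithm is a
distribution over deterministic ones, and $\I$ does not depend on its random
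choices. We write $\rho^*$ for the infimum of $\rho_\alg$ over all
deterministic, or all randomized, algorithms, according to the setting.

\begin{defn}[\cite{GMMW}]
A \emph{competitive-ratio approximation scheme} takes $\eps>0$ as input. It
returns an online algorithm of ratio at most $(1+\eps)\rho^*$ and a number
$\rho'$ with $\rho'\le\rho^*\le(1+\eps)\rho'$.
\end{defn}

\noindent{\bf Online scheduling.} The number $m$ of machines is fixed. Job $j$
is revealed at its release date $r_j\ge0$. It has a weight $w_j>0$ and needs
time $p_{ij}\in(0,\infty]$ on machine~$i$. We call $p_j:=\min_i p_{ij}<\infty$
its \emph{size} and the vector $(p_{ij}/p_j)_i$ its \emph{shape}. On identical
machines~(P) every shape is $(1,\dots,1)$. On related machines~(Q) all jobs
have one common shape, given by the speeds. On unrelated machines~(R) shapes are
arbitrary.

A schedule consists of finitely many \emph{pieces}, each running one job on one
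machine during a time interval. Pieces on the same machine or of the same job
do not overlap. Without preemption, each job is a single piece. With $C_j$ the
completion time of~$j$, we minimize $\sum_j w_jC_j^\alpha$ for a constant
$\alpha\ge1$, or the makespan $C_{\max}=\max_jC_j$. A constant factor in the
objective does not affect any ratio, so this covers all monomial costs.

\medskip\noindent{\bf Previous results.}
The schemes that we reprove are due to~\cite{GMMW}, which also surveys the
explicit bounds for these problems. Its techniques build on the offline
approximation schemes of Afrati et al.~\cite{Afrati}. Further schemes were
given by Kurpisz, Mastrolilli and Stamoulis~\cite{KMS} for makespan problems
with release dates, by Megow and Wiese~\cite{MW} and Chen, Ye and
Zhang~\cite{CYZ} for the makespan of jobs arriving in a list, and by
M\"omke~\cite{Moemke} for the $k$-server problem in a fixed finite metric. Of
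these, \cite{CYZ} solves a finite game and \cite{Moemke} solves a
finite-horizon linear program. Finite graphs are also used to compute
competitive ratios for firm-deadline tasks~\cite{CPKS} and for algorithms that
see only a window of recent requests~\cite{Pacut}. We know of no proof of the
min-sum results of~\cite{GMMW} by a method other than theirs.

\subsection{New Results and Methodology}

We obtain deterministic and randomized schemes for all the problems treated
in~\cite{GMMW}. As there, the computed algorithms run in polynomial time.
Theorem~\ref{thm:all} gives the full statement. Our contribution is the proof,
which uses no outside result.

The idea is as follows. Divide time into geometrically growing intervals, and
give a good online algorithm weights that are inflated by a slowly growing
geometric factor. Its guarantee for the input up to interval $n$ then says that
a \emph{discounted} sum of its past costs is at most $\rho$ times the
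corresponding optimum. Up to a small error, this involves only a window of
recent intervals, so it is a condition on finitely many states. Conversely, add
up these inequalities over all~$n$. Each job appears with every discount
exactly once, so all jobs receive the same total coefficient, and we recover
$\rho$-competitiveness up to a factor $\eo$.

The two directions are Lemmas~\ref{lem:lower} and~\ref{lem:upper}. They take
the place of the periods, the partition into parts, the dominated and
irrelevant jobs, the equivalence of configurations and the cycling argument
of~\cite{GMMW}. Since the deterministic algorithm never cuts the instance,
non-preemptive jobs that run across a cut need no separate treatment. We also
shorten the preprocessing. One greedy admission rule bounds the volume released
at a time in every machine environment, and capping completion times frees the
game from having to finish every job.

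Several tools are borrowed. Stretching time, reserving a safety net and packing
small jobs in Smith order come from~\cite{Afrati,GMMW}. Selecting a heavy set of
jobs at geometric times is the idea of Hall, Schulz, Shmoys and
Wein~\cite{HSSW}. The way we solve the game is standard, and is close
to~\cite{CYZ} and to the choice of representatives in~\cite{GMMW}. For
randomized algorithms we use the random restarts of~\cite{GMMW}, and a linear
program, as in~\cite{Moemke}, in place of discretized probabilities.

\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:simple} discretizes instances and schedules, with proofs in
Appendix~\ref{app:simple}. Section~\ref{sec:game} introduces the game and proves
the main theorem. Sections~\ref{sec:ext}, \ref{sec:rand} and~\ref{sec:makespan}
derive the results for other machine environments, for randomization and for
the makespan.

\section{General Simplifications}\label{sec:simple}

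Except in Section~\ref{sec:ext}, all shapes belong to a fixed finite set $\Sh$,
and preemption may be allowed or forbidden. The lemmas of this section hold for
both objectives; for the makespan, put $\alpha=1$ and start with unit weights.
Fix a rational $\eps\in(0,1/4]$ and let
\[
\beta:=1+\eps,\qquad t_x:=\beta^x,\qquad I_x:=[t_x,t_{x+1})\qquad(x\in\mathbb Z).
\]
A \emph{constant} is a number computable from $\eps,m,\alpha$ and $\Sh$. The
factors hidden in $O(\eps)$ are explicit and depend on $\alpha$ alone.

We say that \emph{at $\eo$ loss we can restrict} to a class of instances if
every instance $\I$ can be turned online into an instance $\I'$ of the class
such that $\opt(\I')\le(\eo)\opt(\I)$, and every schedule for $\I'$ yields
online a schedule for $\I$ of no larger cost. Our first lemma creates room for
additional work in any schedule.

\begin{lem}\label{lem:spare}
Let $S$ be a possibly incomplete schedule and let $V\ge1$. Suppose that at each
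time $t_x$ we receive extra jobs (with preemption, also parts of jobs) of total
size at most $Vt_x$. Then we can carry out both $S$ and the extra work online,
such that
\begin{compactitem}
\item no piece of $S$ starts earlier, and a piece that ended at $C$ ends by
  $\beta C$;
\item the work received at $t_x$ is done between $t_x$ and $8Vt_x/\eps^2$, each
  job on its fastest machine.
\end{compactitem}
\end{lem}

\paragraph{Simplifying instances.}
Let $K:=m^2/\eps^5$. We hold released jobs back and admit them as follows. At
time $t_x$, sort the waiting jobs of size at most $Kt_x$ by non-increasing
$w_j/p_j$. Admit them in this order until their total size reaches $Kt_x$ or
none is left. The admitted jobs form the \emph{batch} of $t_x$, and $t_x$ is
their new release date.

\begin{lem}\label{lem:admit}
At $\eo$ loss we can restrict to instances in which every release date is some
$t_x$ and the batch of $t_x$ has total size at most $2Kt_x$. This holds even if
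$\Sh$ is infinite.
\end{lem}

Next we glue the small jobs of each batch into packs and round sizes up.

\begin{lem}\label{lem:pack}
There is a constant $\zeta>0$ such that at $\eo$ loss we can restrict to
\emph{regular} instances: every release date is some $t_x$, and the sizes in
the batch of $t_x$ are multiples of $\zeta t_x$ with sum at most $3Kt_x$.
\end{lem}

A batch of a regular instance has at most $N:=\lceil 3K/\zeta\rceil$ jobs.

\paragraph{Simplifying schedules.}
Let $s$ be the least integer with $\Lambda:=\beta^s\ge24K/\eps^2$. In a regular
instance, call $\Lambda r_j$ the \emph{deadline} of $j$, and call $j$
\emph{alive} in $I_x$ if $r_j\le t_x<\Lambda r_j$. At most $sN$ jobs are alive
in each interval. Divide every interval into
$H:=\lceil(2sN+1)^m\beta/\eps\rceil$ \emph{slots} of equal length.

\begin{defn}
A \emph{plan} chooses, for every slot, a partial matching between the machines
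and the jobs that are alive and not yet done. A job is \emph{done} once its
slots suffice to process it. Without preemption, a started job keeps its machine
until it is done, and it may be started only if it will be done by its deadline.
The completion time $C_j$ in a plan is the end of the slot in which $j$ is done,
or $\Lambda r_j$ if $j$ is never done.
\end{defn}

Thus a plan may ignore any job, and it always satisfies
$r_j\le C_j\le\Lambda r_j$. Plans and schedules are nevertheless
interchangeable.

\begin{lem}\label{lem:plan}
On regular instances the following conversions can be made online.
\begin{compactenum}[(a)]
\item A plan can be converted into a schedule, increasing each completion time
  by a factor at most~$\beta$.
\item A schedule can be converted into a plan, increasing each completion time
  by a factor at most~$\beta^2$.
\end{compactenum}
\end{lem}

\section{Abstraction as a Finite Game}\label{sec:game}

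We now consider the objective $\sum_jw_jC_j^\alpha$. Call $v_j:=w_jr_j^\alpha$
the \emph{value} of job $j$. In a plan, $j$ costs $v_j(C_j/r_j)^\alpha$, which
lies between $v_j$ and $\Lambda^\alpha v_j$.\footnote{For integral $\alpha$ all
numbers below are rational. Otherwise we use rational approximations, within a
factor $\beta$, of the values, of $\gamma$, of the finitely many numbers
$(C_j/r_j)^\alpha$, and of the weights in Lemma~\ref{lem:lower}. This affects
only the $O(\eps)$ terms.} Put $q:=1+\eps/s$ and choose an integer
$L\ge2s/\eps$ so large that
\[
\gamma:=\Lambda^\alpha NL\,q^{-L}\le\eps/\Lambda .
\]
Note that $\sum_{i\ge0}q^{-i}=1+s/\eps\le 2s/\eps\le L$.

\begin{defn}
The \emph{game} is played in rounds $n=1,2,\dots$. In round $n$ the adversary
plays a \emph{letter}, which consists of
\begin{compactitem}
\item a possibly empty batch for time $t_n$, as in a regular instance but
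  without weights,
\item an \emph{importance} $u_j\in\{1,q^{-1},\dots,q^{-L}\}$ for each job of
  this batch, and
\item a \emph{discount} $a_n\in\{q^{-1},\dots,q^{-L}\}$, by which the current
  importance of every earlier job is multiplied.
\end{compactitem}
The scheduler replies with a \emph{move}, which extends its plan to the slots of
$I_n$. Rounds $n\le0$ have an empty batch, discount $q^{-1}$ and an idle move.
\end{defn}

\begin{defn}
The \emph{window} after round $n$ is the list of the last $L$ letters and moves.
Charge each job its current importance times $(C_j/r_j)^\alpha$, and define
\begin{compactitem}
\item $\Phi$ as the total charge, in the scheduler's plan, of the jobs of rounds
  $n-L+1,\dots,n-s$;
\item $\Psi$ as the least total charge, over all plans, of the jobs of rounds
  $n-L+1,\dots,n$.
\end{compactitem}
A strategy of the scheduler \emph{achieves} $\rho$ if, for every sequence of
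letters and after every round,
\begin{equation}\label{eq:window}
\E[\Phi]\le\rho\,(\Psi+\gamma).
\end{equation}
\end{defn}

Name each job by its age in rounds and its position in its letter, and measure
its size relative to its release date. Multiplying all times by $\beta$
preserves intervals, slots and deadlines. Hence letters, moves and windows range
over finite sets that do not depend on $n$. The window determines $\Psi$. It
also determines $\Phi$, since the deadlines of the jobs counted in $\Phi$ have
passed. Together with the next letter it determines the legal moves, since
$L\ge s$. There is always a legal move: continue the running non-preemptive jobs
and do nothing else.

The next two lemmas show that the game captures the scheduling problem. Both
hold in the deterministic and in the randomized setting.

\begin{lem}\label{lem:lower}
If some online algorithm $\alg$ has competitive ratio $\rho$, then some strategy
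achieves $\beta^{3\alpha}\rho$.
\end{lem}
\begin{proof}
Read the letters as a regular instance in which a job $j$ of round $x$ has value
$u_j/(a_1\cdots a_x)$. Run $\alg$ on this instance and play the plan given by
Lemma~\ref{lem:plan}(b).

Fix $n$ and let $\I$ be the instance formed by the first $n$ letters. The first
$n$ moves are the ones made on~$\I$. The current importance of every job is
$a:=a_1\cdots a_n$ times its value, so
$\E[\Phi]\le\beta^{2\alpha}\rho\cdot a\,\opt(\I)$.

Now take a plan that attains $\Psi$ and ignores all jobs older than the window.
A job of age $i$ has importance at most $q^{-i}$. The ignored jobs are therefore
charged at most $\Lambda^\alpha N\sum_{i\ge L}q^{-i}\le\gamma$. By
Lemma~\ref{lem:plan}(a), $a\,\opt(\I)\le\beta^\alpha(\Psi+\gamma)$.
\end{proof}

\begin{lem}\label{lem:upper}
A strategy that achieves $\rho$ yields an online algorithm of competitive ratio
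at most $(\eo)\rho$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:pack} and~\ref{lem:plan} it suffices to construct a plan for
a regular instance online and to compare it with an optimal plan. Rescale time
so that the first batch arrives at $t_1$. Round every value up to a power of
$q$, which loses a factor at most $q\le\beta$. Let $x_j$ be the round of job
$j$, and put $M_0:=0$ and
\[
M_n:=\max\{\,q^{-(n-x_j)}\,v_j : x_j\le n\,\}\qquad(n\ge1).
\]
In round $n$ we present the current batch to the strategy, with
\[
u_j:=\max\Bigl\{\frac{v_j}{M_n},\,q^{-L}\Bigr\}
\qquad\text{and}\qquad
a_n:=\max\Bigl\{\frac{M_{n-1}}{q^2M_n},\,q^{-L}\Bigr\},
\]
and we follow its move. This is a legal letter, because $M_n$ is a power of $q$
with $M_n\ge v_j$ and $M_n\ge M_{n-1}/q$. After the last batch, the game goes on
with empty batches.

After round $n$, a job $j$ of round $n-i$ has importance
$u_ja_{n-i+1}\cdots a_n$. If no factor equals $q^{-L}$, this product telescopes
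to $q^{-2i}v_j/M_n$. Otherwise it is at least that number and at most $q^{-L}$.
In both cases
\begin{equation}\label{eq:importance}
\frac{q^{-2i}v_j}{M_n}\;\le\;\text{importance of }j\;\le\;
\frac{q^{-2i}v_j}{M_n}+q^{-L}.
\end{equation}
Let $A_x$ be the expected cost of the batch of $t_x$ in our plan, and let $B_x$
be its cost in a fixed optimal plan. We bound $\Phi$ from below
by~\eqref{eq:importance}. We bound $\Psi$ from above by restricting the optimal
plan to the at most $NL$ jobs of the window; here the terms $q^{-L}$
in~\eqref{eq:importance} contribute at most $\gamma$. Multiplied by $M_n$,
inequality~\eqref{eq:window} thus gives
\[
\sum_{i=s}^{L-1}q^{-2i}A_{n-i}\;\le\;
\rho\,\Bigl(\,\sum_{i=0}^{L-1}q^{-2i}B_{n-i}+2\gamma M_n\Bigr).
\]
Sum this over all $n\ge1$. With $A:=\sum_xA_x$, $B:=\sum_xB_x$ and
$D:=\sum_{i=s}^{L-1}q^{-2i}$, we get
\[
D\,A\le\rho\,\Bigl((D+s)\,B+2\gamma\sum_nM_n\Bigr).
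\]
We have $\sum_nM_n\le\sum_jv_j\sum_{i\ge0}q^{-i}\le(2s/\eps)B$. Moreover
$D\ge e^{-4}s/\eps$, because at least $s/\eps$ indices satisfy $s\le i<2s/\eps$
and each has $q^{-2i}\ge e^{-4}$. Hence
$A\le\rho\,(1+e^4\eps+4e^4\gamma)B$, and $\gamma\le\eps$.
\end{proof}

\begin{lem}\label{lem:solve}
One can compute the least $\rho$ achieved by a deterministic strategy, and a
strategy achieving it that is given by a finite table.
\end{lem}
\begin{proof}
Call a set $X$ of windows \emph{closed} if it contains the initial window and
if, for every window in $X$ and every letter, some legal move leads to a window
in $X$. The windows reachable under any deterministic strategy form a closed
set. Conversely, for a closed set $X$, a table of such moves is a strategy that
never leaves~$X$. So the least $\rho$ is the minimum, over the finitely many
closed sets $X$, of the largest value of $\Phi/(\Psi+\gamma)$ on $X$.
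\end{proof}

\begin{thm}\label{thm:main}
For every $m$ and every finite set of shapes, with or without preemption, there
is a deterministic competitive-ratio approximation scheme for minimizing
$\sum w_jC_j^\alpha$. The computed algorithm runs in polynomial time. In
particular, this holds for \abc{Pm}{r_j,pmtn}{\sum w_jC_j} and
\abc{Pm}{r_j}{\sum w_jC_j}.
\end{thm}
\begin{proof}
Compute $\rho$ and a strategy by Lemma~\ref{lem:solve}, and let $\alg$ be the
algorithm that Lemma~\ref{lem:upper} derives from it. Together with
Lemma~\ref{lem:lower} we have
\[
\beta^{-3\alpha}\rho\;\le\;\rho^*\;\le\;\rho_\alg\;\le\;(\eo)\,\rho .
\]
So $\alg$ and $\rho':=\beta^{-3\alpha}\rho$ are as required, after dividing
$\eps$ by an explicit factor.

No job is admitted before time $\min_jp_j/K$, and all jobs are admitted once
$t_x\ge\max_jr_j+\sum_jp_j$. Hence the number of rounds is polynomial in the
input length. Each round needs only sorting, rounding and a table look-up.
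\end{proof}

\section{Extensions to Other Machine Environments}\label{sec:ext}

Theorem~\ref{thm:main} already covers related machines with any fixed speeds. To
let the speeds be part of the input, and to cover unrelated machines, we round
shapes as in~\cite{GMMW}. Round every finite entry of a shape up to a power of
$\beta$. If preemption is allowed, then also replace the entries above $m/\eps$
by $\infty$. Sizes do not change, and a schedule for the rounded jobs also
serves the original ones. The converse is proved in Appendix~\ref{app:ext}.

\begin{lem}\label{lem:shape}
If all release dates are positive, a schedule for the original jobs can be
converted online into one for the rounded jobs, increasing each completion time
by a factor at most $\beta^3$.
\end{lem}

By Lemma~\ref{lem:admit}, we may assume positive release dates at $\eo$ loss.

\paragraph{Related machines.}
For a given speed vector, rounding is a bijection between the instances of its
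shape and those of the rounded shape. Schedules, both online and offline,
translate in both directions. The two optimal ratios therefore agree up to a
factor $\eo$, and a nearly optimal algorithm for the rounded shape is nearly
optimal for the given speeds. Only finitely many rounded shapes occur if
preemption is allowed or the ratio of the speeds is bounded. We apply
Theorem~\ref{thm:main} to each of them. This gives a nearly optimal algorithm
for every speed vector. The largest of the estimates $\rho'$ approximates the
optimal ratio over all speed vectors.

\paragraph{Unrelated machines with preemption.}
The rounded jobs are again jobs for unrelated machines, and their shapes lie in
a finite set. By Lemma~\ref{lem:shape}, at $\eo$ loss we can restrict to them,
and Theorem~\ref{thm:main} applies.

\begin{thm}\label{thm:ext}
For every $m$ there are deterministic competitive-ratio approximation schemes
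for \abc{Qm}{r_j,pmtn}{\sum w_jC_j^\alpha} and
\abc{Rm}{r_j,pmtn}{\sum w_jC_j^\alpha}, and for
\abc{Qm}{r_j}{\sum w_jC_j^\alpha} with a bounded ratio of speeds.
\end{thm}

\section{Randomized Algorithms}\label{sec:rand}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} and the reductions of
Section~\ref{sec:ext} allow randomization. Only Lemma~\ref{lem:solve} has to be
replaced.

\begin{lem}\label{lem:rand}
One can compute a number $\rho$ and a finitely described randomized strategy
that achieves $\rho+\eps$, such that no randomized strategy achieves less than
$\rho$.
\end{lem}
\begin{proof}
Let $T:=\lceil(L+s)q^L/\eps\rceil$. There are finitely many deterministic
strategies for the first $T$ rounds. We seek a distribution $\pi$ over them that
satisfies~\eqref{eq:window} for all sequences of at most $T$ letters, with
$\rho$ as small as possible. As $\Psi$ depends only on the letters, this is a
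finite linear program in $\pi$ and $\rho$. Every randomized strategy gives a
feasible solution, so none achieves less than the optimum $\rho$.

Divide the rounds into blocks of length $T+s$, with a uniformly random offset.
In the first $T$ rounds of each block, play a fresh sample from $\pi$ on the
letters of this block, ignoring all earlier jobs. In the last $s$ rounds, only
continue the running non-preemptive jobs. These are done by their deadlines, so
the next block finds all machines free.

Fix the letters and a round. For every offset that puts the window inside the
first $T$ rounds of a block, the conditional expectation of $\Phi$ is at most
$\rho(\Psi+\gamma)$. The other offsets have total probability at most
$(L+s)/T\le\eps q^{-L}$, and always $\Phi\le\Lambda^\alpha NL=\gamma q^L$. Hence
$\E[\Phi]\le\rho(\Psi+\gamma)+\eps\gamma\le(\rho+\eps)(\Psi+\gamma)$.
\end{proof}

Since $\rho^*\ge1$, the additive $\eps$ costs only a factor $\eo$ in the proof
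of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:rand}
The problems in Theorems~\ref{thm:main} and~\ref{thm:ext} have randomized
competitive-ratio approximation schemes.
\end{thm}

\section{The Makespan}\label{sec:makespan}

For the makespan the game becomes simpler, as letters need no importances or
discounts. Keep the constants, with $\alpha=1$. Define $\Phi$ and $\Psi$ from
the same sets of jobs as before, but replace ``total charge'' by ``largest
completion time divided by $t_n$'', which is $0$ if there is no job.

Lemma~\ref{lem:lower} holds with the same strategy. Indeed, in any plan, a job
older than the window has completion time at most $t_{n-L+s}\le\gamma t_n$. So
$\opt(\I)\le\beta t_n(\Psi+\gamma)$, while $t_n\E[\Phi]\le\beta^2\rho\,\opt(\I)$.

For Lemma~\ref{lem:upper}, present the batches to the strategy. Let $t_x$ be the
last release date, let $B\ge t_x$ be the makespan of an optimal plan, and
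consider round $n=x+s$. Jobs older than the window have completion time at most
$t_{n-L+s}\le t_x$, because $L\ge2s$. Our plan therefore has makespan $t_n\Phi$,
and
\[
\E[t_n\Phi]\le\rho\,(t_n\Psi+\gamma\Lambda t_x)\le(1+\eps)\rho B .
\]
Lemma~\ref{lem:solve} is unchanged, and so is Lemma~\ref{lem:rand}, since
$\Phi\le1\le\gamma q^L$. Sections~\ref{sec:simple} and~\ref{sec:ext} apply to
the makespan as they stand. This completes the proof of the full result.

\begin{thm}\label{thm:all}
For every $m$ there are deterministic and randomized competitive-ratio
approximation schemes for minimizing $C_{\max}$, and for minimizing
$\sum_jw_jC_j^\alpha$ with constant $\alpha\ge1$, on
\begin{compactitem}
\item $m$ identical machines, with or without preemption;
\item $m$ related machines, with preemption, or without preemption and with a
  bounded ratio of speeds;
\item $m$ unrelated machines, with preemption.
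\end{compactitem}
The computed online algorithms run in polynomial time.
\end{thm}

\section{Conclusions}

The discounting argument uses three properties of plans: a job is alive for a
bounded number of rounds, its cost is within a constant factor of a value known
at its release, and the rules are the same in every round up to scaling. It may
apply to other online problems with these properties. As in~\cite{GMMW}, the
computation that produces the algorithm is far too large to carry out for small
$\eps$, and non-preemptive scheduling on unrelated machines with arbitrary
shapes is not covered.

\appendix

\section{Proofs of Section~\ref{sec:simple}}\label{app:simple}

To \emph{insert time} into a schedule means to postpone all later work. Without
preemption we do this on one machine, and with preemption on all machines at
once. We write $U(\tau)$ for the total weight of the jobs with $C_j>\tau$ in the
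optimal schedule under consideration. We use the following fact twice.
\begin{quote}
$(*)$\ \ In a list of jobs sorted by non-increasing $w_j/p_j$, a prefix $P$
weighs at least as much as any subset $F$ of no larger total size.
\end{quote}
Indeed, $P\setminus F$ has at least the total size of $F\setminus P$, and its
jobs have at least the same weight per unit of size.

\begin{proof}[Proof of Lemma~\ref{lem:spare}]
For every $x$, give each machine an idle gap of length
$\eps(t_x-t_{x-1})=\eps^2t_{x-1}$, inserted at time $t_x$ of~$S$. If the machine
is then in the middle of a non-preemptive job, insert the gap just before that
job instead. This can be decided when the job is about to start.

The gaps with index at most $x$ have total length $\eps t_x$. So gap $x$ lies
between $\eps t_{x-1}$ and $t_{x+1}$. A piece ending at $C$ is postponed only by
gaps with $t_x<C$, hence by at most $\eps C$.

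Let $d$ be the least integer with $\eps^2\beta^{d-1}\ge V$. Gap $x+d$ has length
at least $Vt_x$, starts no earlier than $\eps t_{x+d-1}\ge t_x$, and ends by
$t_{x+d+1}\le8Vt_x/\eps^2$. We run the work received at $t_x$ in this gap, one
job after another, each on its fastest machine. With preemption the gaps of all
machines coincide, so no job runs on two machines at once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:admit}]
The admission rule is online, respects the size bound and only delays release
dates. It remains to bound the new optimum. Fix an optimal schedule for the
original instance. Let $r'_j$ be the admission time of $j$, and call $j$
\emph{late} if $r'_j\ge\beta r_j$.

We first show that late jobs matter little. Let $F$ be the set of jobs with
$r_j\le t_x$ and $C_j\le Kt_x/m$. Its total size is at most $Kt_x$. By $(*)$, the
batch of $t_x$ weighs at least as much as the jobs of $F$ that were not admitted
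earlier. So the weight admitted up to $t_x$ is at least that of $F$, and the
weight left waiting is at most $U(Kt_x/m)$. A late job with $r'_j=t_{x+1}$ was
left waiting at $t_x$. Summing a geometric series gives
\begin{equation}\label{eq:late}
\sum_{j\text{ late}}w_j(r'_j)^\alpha
\;\le\;\sum_xt_{x+1}^\alpha\,U(Kt_x/m)
\;=\;\sum_jw_j\!\!\sum_{x:\,t_x<mC_j/K}\!\!t_{x+1}^\alpha
\;\le\;\frac\beta\eps\Bigl(\frac{\beta m}K\Bigr)^{\alpha}\opt .
\end{equation}
For the makespan, the same observation gives $r'_j\le(\beta m/K)\,\opt$ for
every late job.

Now move every piece $[b,c]$ of the optimal schedule to $[b+\eps c,\beta c]$.
The new piece lies inside $[\beta b,\beta c]$, so no overlaps arise. A piece of
$j$ now starts no earlier than $\max\{\beta r_j,\eps c\}$. It can thus start
before $r'_j$ only if $j$ is late and $c<r'_j/\eps$. Remove all pieces that start
too early. Those with $r'_j=t_x$ have total length at most $mt_x/\eps$, so we can
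add them as extra work by Lemma~\ref{lem:spare} with $V=m/\eps$.

The result respects the new release dates. Each job finishes by $\beta^2C_j$ or,
if it is late, possibly by $8mr'_j/\eps^3$. Since $K=m^2/\eps^5$ and
$8\beta\eps^2\le1$, inequality~\eqref{eq:late} bounds the cost of the second case
by $(\beta/\eps)(8\beta\eps^2)^\alpha\opt=O(\eps)\opt$. For the makespan,
$8mr'_j/\eps^3\le8\beta\eps^2\opt\le\opt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Start from an instance as in Lemma~\ref{lem:admit}. Let $\sigma$ be the largest
finite entry of a shape in $\Sh$, and put $\eta:=\eps^3/(12m|\Sh|\sigma)$. A job
in the batch of $t_y$ is \emph{small} if its size is below $\eta t_y$. A
\emph{class} consists of the small jobs of one batch and one shape.

Sort each class by non-increasing $w_j/p_j$ and cut it into consecutive
\emph{packs}, closing a pack as soon as its size reaches $\eta t_y$. Treat a pack
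as one job of the same shape, with the total size and weight of its members. The
batch now has at most $2K/\eta+|\Sh|$ jobs. Round their sizes up to multiples of
$\zeta t_y$, where $\zeta:=\eta/(2K/\eta+|\Sh|)$. This adds at most $\eta t_y$ in
total, so the instance is regular. A schedule for it serves the original jobs at
no larger cost, by running the members of each pack one after another.

To bound the new optimum, take an optimal schedule for the old instance and
erase the small jobs. A \emph{cell} is a pair of a machine and an interval $I_x$.
Without preemption, push the jobs that lie entirely inside a cell to the left,
so that the free time of the cell is contiguous. No release date is violated,
since release dates are endpoints of intervals.

For each class, visit the cells in order of increasing $x$. Give each cell the
next packs of the class, until their total size reaches the amount of size that
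the cell had processed for this class, or no pack is left. This places every
pack. The packs of a class released at $t_y$ need the time that the class had in
the cell, plus at most $2\eta\sigma t_y$. We insert this excess into the free
time of the cell (with preemption, at the end of the interval). Finally we
lengthen the last piece of each job to account for the rounding. The total time
inserted into the intervals up to $I_x$ is at most
\[
\sum_{x'\le x}\ \sum_{y\le x'}\bigl(2m|\Sh|+1\bigr)\eta\sigma t_y
\;\le\;3m|\Sh|\eta\sigma\,(\beta/\eps)^2\,t_x\;\le\;\eps t_x .
\]
So all work placed in these intervals ends by $t_{x+2}$.

The packs of a class that are placed in these intervals form a prefix of the
class. By $(*)$, they weigh at least as much as the jobs of the class that were
completed by $t_{x+1}$ in the old schedule. The unfinished weight $U'$ of the new
schedule therefore satisfies $U'(t_{x+2})\le U(t_{x+1})$ for all $x$, and hence
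$U'(\beta^2\tau)\le U(\tau)$ for all $\tau>0$. Since
$\sum_jw_jC_j^\alpha=\int_0^\infty U(\tau)\,d(\tau^\alpha)$ and
$C_{\max}=\sup\{\tau:U(\tau)>0\}$, the cost grows by a factor at most
$\beta^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
(a) Apply Lemma~\ref{lem:spare} with $V=3K$ to the plan, taking a second copy of
each batch as the extra work. The second copy of $j$ is finished by
$\Lambda r_j$. With preemption, stop working on a job once it is complete.
Without preemption, run only the copy that starts first. If this is the copy in
the plan, then $j$ is done in the plan and finishes by $\beta C_j$. If it is the
second copy, then it runs on a fastest machine, so it ends no later than the
other copy would. In all cases $j$ finishes by $\beta C_j$.

(b) Discard the work done on $j$ after time $\Lambda r_j/\beta$. Without
preemption, discard the whole job if it ends after that time, which is known
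when it starts. The remaining work in $I_x$ belongs to jobs that are alive in
$I_{x+1}$, and there are at most $sN$ of them.

Cut $I_x$ into \emph{segments} on which the matching of jobs to machines is
constant. Without preemption there are at most $2sN+1$ segments. With preemption
we can reorder them and merge equal matchings, which leaves at most $(sN+1)^m$.
Replay the segments in $I_{x+1}$, rounding each up to a whole number of slots.
The rounding adds at most $(2sN+1)^m$ slots. By the choice of $H$, their length
is at most $(\eps/\beta)|I_{x+1}|=|I_{x+1}|-|I_x|$, so the segments fit. Extend
the last segment to the end of $I_{x+1}$, and remove each job once it is done. A
non-preemptive job then occupies consecutive slots of one machine.

If $C_j\le\Lambda r_j/\beta$ and $t_x<C_j\le t_{x+1}$, then $j$ is done by
$t_{x+2}\le\min\{\beta^2C_j,\Lambda r_j\}$. Otherwise its completion time in the
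plan is at most $\Lambda r_j<\beta C_j$.
\end{proof}

\section{Proof of Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Stretching the time axis by $\beta$ pays for rounding the entries to powers of
$\beta$. In the preemptive case, we then cancel all work on machines where the
job's entry exceeds $m/\eps$. At the end of each interval $I_x$ we insert a pause
of length $\eps|I_x|$. In this pause we redo the work cancelled in $I_x$, one
piece after another, on fastest machines. This takes time at most
$m|I_x|\cdot\eps/m$, so it fits. The pauses up to that of $I_x$ have total length
$\eps t_{x+1}$. A job that finished in $(t_x,t_{x+1}]$ thus finishes by
$t_{x+2}$, which loses a further factor at most $\beta^2$.
\end{proof}

\end{document}
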